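\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\sK{\mathcal K}
\def\cZ{\mathcal Z}
\def\cO{\mathcal O}
\def\cM{\mathcal M}
\def\cF{\mathcal F}
\def\cI{\mathcal I}
\def\cT{\mathcal T}
\def\cc{\mathfrak c}
\def\rr{\mathfrak r}
\def\db{\bar\partial}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
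\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title{Coherent sheaves on moment-angle manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex moment-angle manifold $\cZ$ is a compact quotient of a Zariski open set $U\subset\C^m$ by a non-algebraic subgroup $C\subset(\C^\times)^m$. Apart from tori, these manifolds are not K\"ahler, and a generic one has no non-constant meromorphic functions. We show that they nevertheless obey a GAGA principle.

If $b_2(\cZ)=0$, then a holomorphic vector bundle or reflexive sheaf on $\cZ$ comes from an equivariant algebraic sheaf on $U$ if and only if its rational second Chern class vanishes. This holds for every fan and every group~$C$. If moreover $\dim\cZ\ge3$, then for every fan and almost every $C$ all reflexive sheaves are algebraic. For generic data we classify holomorphic vector bundles by filtered vector spaces, and, when $\dim C\ge3$, we determine the whole category of coherent sheaves modulo sheaves with finite support. The main tool is an inequality of Bogomolov type which needs no transverse K\"ahler form.
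\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Vector bundles on non-K\"ahler manifolds}
On a projective manifold, Chow's theorem and Serre's GAGA theorem turn all questions about subvarieties and coherent sheaves into algebra. On a non-algebraic manifold, sheaves are much harder to control than subvarieties. A generic Hopf surface contains only two curves, but it carries large families of vector bundles without any subsheaf of intermediate rank~\cite{Mor}.

In higher dimension, two classes of examples are well understood. On a generic complex torus of dimension at least~3, all reflexive sheaves are flat bundles, by the work of Voisin~\cite{Voi} and Verbitsky~\cite{V1}. Voisin used this phenomenon to find the first coherent sheaves without locally free resolutions on a compact manifold. The second class consists of Hopf manifolds and their relatives. After the work of Mall~\cite{Mall}, Verbitsky showed that in dimension at least~3 stable bundles are equivariant and filtrable on positive principal elliptic fibrations over projective manifolds~\cite{V2} and on diagonal Hopf manifolds~\cite{V3}. Vaisman manifolds and subvarieties of Hopf manifolds are treated in~\cite{Gol,OV}.

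\subsection{Hermite--Einstein metrics and exact forms}
A stable bundle on a compact manifold with a Gauduchon metric has a Hermite--Einstein metric~\cite{LY}. Verbitsky's idea in~\cite{V2} is to pair the square of its curvature with a power of an exact transverse K\"ahler form. The integral is zero by the Stokes formula, while the integrand has a sign. This forces the curvature to vanish along the null foliation of the form.

The argument requires a transverse K\"ahler form, and it requires the foliation to be one-dimensional. A general moment-angle manifold has neither property. We keep the strategy but use the form
\[
  \Omega=\iota_{Ju}\iota_u\,\omega^{N-1},
\]
where $N$ is the dimension, $\omega$ is any torus-invariant Gauduchon metric, and $u$ is a vector field tangent to the foliation. This form is semipositive and $\partial\db$-closed. The key observation is that each $\omega$ singles out a field $u$ for which the pairing of $\Omega$ with closed $(2,2)$-forms depends only on their de Rham classes. As $\omega$ varies, $u$ sweeps out an open set, so a single flow suffices to control all directions of the foliation.

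\subsection{Moment-angle manifolds and their sheaves}
Complex moment-angle manifolds~\cite{BM,PU} include compact tori, diagonal Hopf manifolds and Calabi--Eckmann manifolds. Such a manifold is a quotient $\cZ=U/C$. Here $U\subset\C^m$ is the complement of an arrangement of coordinate subspaces given by a complete simplicial fan in~$\R^n$, and $C=\exp\cc$ for a subspace $\cc\subset\C^m$ of dimension $\ell=(m-n)/2$. Coordinates that do not correspond to rays of the fan are called ghost vertices. Every fan gives a manifold with at most one ghost vertex, and this condition is equivalent to $b_2(\cZ)=0$.

Panov, Ustinovskiy and Verbitsky~\cite{PUV} proved an analogue of Chow's theorem: for generic data with a weakly normal fan, the only positive-dimensional subvarieties of $\cZ$ are the coordinate ones. Later work has dealt with basic and Dolbeault cohomology~\cite{IKP,KLLM} and with meromorphic functions~\cite{Th}. Our aim is the analogue of Serre's theorem.

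We call a coherent sheaf on $\cZ$ \emph{algebraic} if it descends from an algebraic coherent sheaf on $U$ with a locally finite action of~$\cc$. Such sheaves on $U$ form a category $\Coh_\cc(U)$. They are given by finitely generated graded modules over $\C[z_1,\dots,z_m]$ with $\ell$ commuting nilpotent endomorphisms. Morphisms and extensions of algebraic sheaves are again algebraic (Proposition~\ref{comparison}).

\begingroup
\def\thetheorem{\ref{main}}
\begin{theorem}
Let $\cZ$ be a complex moment-angle manifold with at most one ghost vertex. A reflexive sheaf $E$ on $\cZ$ is algebraic if and only if $c_2(E)=0$ in $H^4(\cZ;\Q)$.
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

No stability, genericity or polytopality is assumed. When $\C^m\setminus U$ has codimension at least~3, reflexive sheaves on $U$ extend to $\C^m$ by general theorems~\cite{Siu}. In general the codimension is smaller, and the obstruction does occur: there are non-algebraic bundles on a $2$-connected moment-angle fourfold (Example~\ref{hexagon}). However, this happens only for special complex structures.

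\begingroup
\def\thetheorem{\ref{generic}}
\begin{theorem}
Fix any complete simplicial fan data with at most one ghost vertex and with $n+\ell\ge3$. Then, for almost all~$\cc$, every reflexive sheaf on $\cZ$ is algebraic.
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

Here $n+\ell=\dim\cZ$, and the only excluded manifolds are Hopf surfaces. For generic fans the theorem yields a classification of all holomorphic vector bundles on $\cZ$ in terms of linear algebra (Corollary~\ref{klyachko}). It also identifies the sheaves that have locally free resolutions (Corollary~\ref{resolution}).

Our last result covers all coherent sheaves and allows any number of ghost vertices. Let $\Coh_0(\cZ)$ be the category of coherent sheaves with finite support; no nonzero sheaf of this kind is algebraic.

\begingroup
\def\thetheorem{\ref{final}}
\begin{theorem}
Let $\ell\ge3$. For almost all data $(A,\cc)$ with a given simplicial complex, every coherent sheaf on $\cZ$ admits a morphism to an algebraic sheaf whose kernel and cokernel have finite support. Descent induces an equivalence
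\[
  \Coh_\cc(U)\simeq\Coh(\cZ)/\Coh_0(\cZ).
\]
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

Here $A$ is the configuration of vectors defining the fan. The bound on $\ell$ is sharp.

Section~\ref{basic} fixes the notation. In Section~\ref{algsec} we study algebraic sheaves and show that reflexive sheaves equivariant under the Zariski closure of $C$ are algebraic. Section~\ref{curvsec} proves the curvature identity, using Pan's estimates for singular Hermite--Einstein metrics~\cite{Pan}. The three theorems are proved in Section~\ref{mainsec}; the last one also uses Grivaux's Chern classes in Deligne cohomology~\cite{Gri}.

\section{Basic constructions}\label{basic}

\begin{construction}[see \cite{PU,PUV}]
Let $\sK$ be a simplicial complex on $[m]=\{1,\dots,m\}$. An element $i$ is a \emph{vertex} if $\{i\}\in\sK$, and a \emph{ghost vertex} otherwise. Let $A\colon\R^m\to\R^n$, $e_i\mapsto a_i$, be a linear map such that the cones spanned by $\{a_i\}_{i\in I}$, $I\in\sK$, form a complete simplicial fan with underlying complex~$\sK$. Assume that $m-n=2\ell>0$, and put $\rr=\Ker A$. Choose a complex subspace $\cc$ with $\rr_\C=\cc\oplus\overline\cc$, and set
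\[
  C=\exp\cc\subset(\C^\times)^m,\qquad
  U_I=\{z\in\C^m\colon z_j\ne0\text{ for }j\notin I\},\qquad
  U=\bigcup_{I\in\sK}U_I.
\]
The group $C\cong\C^\ell$ acts on $U$ freely and properly, and $\cZ=U/C$ is a compact complex manifold of dimension $N=n+\ell$. The principal bundle $q\colon U\to\cZ$ is smoothly trivial, so $q$ is a homotopy equivalence.
\end{construction}

For given $\sK$ the possible maps $A$ form an open set, and for given $A$ the possible $\cc$ form an open subset of $\Gr(\ell,\rr_\C)$. ``Almost all'' refers to the Lebesgue measure on these sets.

The compact torus $T=(S^1)^m$ acts on $\cZ$ effectively and holomorphically. Forms and metrics are called \emph{invariant} if they are $T$-invariant. We identify $y\in\R^m$ with the vector field generating the flow $t\mapsto e^{ity}$, and elements of $\C^m$ with the corresponding complex vector fields. Define a complex structure $J$ on $\rr$ by the rule $y+iJy\in\cc$. Since $C$ acts trivially on $\cZ$, this $J$ agrees with the complex structure of $\cZ$ on the fields $y\in\rr$, and elements of $\cc$ are fields of type $(0,1)$. The fields from $\rr$ span the $\ell$-dimensional \emph{canonical foliation}.

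Let $G$ be the Zariski closure of $C$ in $(\C^\times)^m$. A character is trivial on $C$ exactly when its exponent vanishes on~$\rr$. Hence $G=\exp\mathfrak g_\C$, where $\mathfrak g\subset\R^m$ is the smallest rational subspace containing~$\rr$. Its orbits in $U$ have dimension at least $2\ell$, because $\rr\cap\R^I=0$ for $I\in\sK$. We also put
\[
  \rr_0=\{v\in\rr\colon v_i=0\text{ for all ghost vertices }i\}.
\]
The codimension of $\rr_0$ in $\rr$ is the number $g$ of ghost vertices, and $\rr_0=0$ only if $n=0$.

For $I\in\sK$, the \emph{coordinate submanifold} $\cZ_I$ is given by $z_i=0$, $i\in I$. It is the moment-angle manifold of the quotient fan in $\R^n/\langle a_i\colon i\in I\rangle$, with coordinates $z_j$, $j\notin I$. Its spaces $\rr$ and $\cc$ are the isomorphic projections of those of~$\cZ$. For maximal $I$ we call $\cZ_I$ a \emph{minimal torus}. It is a single $T$-orbit, and is the quotient of $(\rr,J)$ by a lattice independent of~$J$.

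The set $U$ is the product of $(\C^\times)^g$ and the complement of an arrangement of codimension at least~2, which is $2$-connected. Thus $\pi_1(\cZ)$ is freely generated, as an abelian group, by the orbits of the ghost circles, and $H^2(\cZ;\R)=\Lambda^2\R^g$. In particular,
\begin{equation}\label{h2}
  H^2(\cZ;\R)\to H^2(Y;\R)\ \text{ is injective for each minimal torus }Y.
\end{equation}

We use the following standard facts about sheaves on a complex manifold. A reflexive sheaf is locally free outside a set of codimension at least~3, and its sections extend across analytic sets of codimension at least~2. The kernel of a morphism from a reflexive sheaf to a torsion-free sheaf is reflexive. Coherent sheaves on a compact manifold have an additive Chern character in rational cohomology~\cite{AH}. If the support of $\cT$ has codimension at least~2, then $\ch_2(\cT)=\sum m_j[W_j]$, where the $W_j$ are its components of codimension~2 and $m_j>0$.

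\section{Algebraic sheaves}\label{algsec}

\subsection{Descent and comparison}
For $\zeta\in\cc$ put $D_\zeta=\sum_k\zeta_kz_k\,\partial/\partial z_k$.

\begin{definition}
A \emph{$\cc$-sheaf} is an algebraic coherent sheaf $\cM$ on $U$ with commuting operators $\nabla_\zeta$, linear in $\zeta\in\cc$, such that
\[
  \nabla_\zeta(f\sigma)=D_\zeta(f)\sigma+f\nabla_\zeta\sigma,
\]
and every section over every $U_I$ lies in a finite-dimensional $\cc$-stable subspace.
\end{definition}

These sheaves form an abelian category $\Coh_\cc(U)$ with tensor products and~$\sHom$. Since $U$ is quasi-affine, a $\cc$-sheaf $\cM$ is generated by a finite-dimensional $\cc$-stable space $V$ of global sections. It therefore has a presentation
\begin{equation}\label{present}
  \cO_U\otimes V'\to\cO_U\otimes V\to\cM\to0,
\end{equation}
where $V,V'$ are finite-dimensional representations of~$\cc$. The $\C[z_1,\dots,z_m]$-module generated by $V$ is graded by the generalised weights, which lie in~$\cc^*$. The nilpotent parts of the $\nabla_\zeta$ are module endomorphisms of degree zero. This gives the description stated in the introduction, which parallels that of Cox~\cite{Cox} for toric varieties.

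Let $\cM_\cZ\subset q_*\cM^\an$ be the subsheaf annihilated by all $\nabla_\zeta$. For $\cM=\cO_U\otimes V$ this is the vector bundle $E_V$ associated with the principal bundle~$q$. If $V$ is one-dimensional of weight $\chi\in\cc^*$, we denote it by~$L_\chi$. Every $E_V$ is a successive extension of such line bundles. By~\eqref{present}, $\cM_\cZ$ is the cokernel of a morphism $E_{V'}\to E_V$, and $q^*\cM_\cZ=\cM^\an$. As $q$ is faithfully flat, the \emph{descent functor} $\cM\mapsto\cM_\cZ$ is exact and commutes with $\otimes$ and~$\sHom$. A coherent sheaf on $\cZ$ is \emph{algebraic} if it is isomorphic to some~$\cM_\cZ$.

\begin{proposition}\label{comparison}
The descent functor is fully faithful. The class of algebraic sheaves is closed under kernels, cokernels and extensions. Moreover, $H^*(\cZ,L_\chi)=0$ unless $\chi$ is the restriction of an integral linear function on~$\C^m$.
\end{proposition}

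\begin{proof}
Let $K(\cM)$ be the total complex of $\Lambda^\bullet\cc^*\otimes\check C^\bullet(\{U_I\},\cM)$, with the Koszul and \v Cech differentials. Define $K(\cM^\an)$ in the same way. Both are exact in $\cM$, since the $U_I$ are affine. The relative de Rham complex $\Lambda^\bullet\cc^*\otimes\cM^\an$ resolves $q^{-1}\cM_\cZ$, and $U\cong\cZ\times\R^{2\ell}$. Hence $K(\cM^\an)$ computes $H^*(\cZ,\cM_\cZ)$. We claim that
\begin{equation}\label{qis}
  K(\cM)\to K(\cM^\an)\ \text{ is a quasi-isomorphism.}
\end{equation}

First let $\cM_\cZ=L_\chi$ with $\cM=\cO_U\otimes\C_\chi$. Then $K(\cM^\an)$ is a complex of Fr\'echet spaces with a continuous $T$-action, and $K(\cM)$ is the direct sum of its weight subcomplexes. The cohomology of $K(\cM^\an)$ is finite-dimensional, hence Hausdorff, so it is the sum of its weight spaces. Fourier projection identifies these with the cohomology of the weight subcomplexes. This proves~\eqref{qis} in this case. The subcomplex of weight $k\in\Z^m$ has the Koszul complex of $\chi+k|_\cc$ as a tensor factor, which gives the last assertion of the proposition.

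By the five lemma, \eqref{qis} holds for all $\cO_U\otimes V$. A general $\cM$ fits into an exact sequence $0\to\cM'\to\cO_U\otimes V\to\cM\to0$, and all our complexes vanish above a fixed degree. Descending induction on the degree, with the five lemma applied first for surjectivity and then for injectivity, proves~\eqref{qis}.

Applying~\eqref{qis} in degree zero to $\sHom(\cM,\cM')$ gives full faithfulness. Closure under kernels and cokernels follows by exactness.

Consider an extension $0\to\cM_\cZ\to F\to E_V\to0$. Its pullback has an $\cO$-linear splitting $\sigma_I$ on each Stein set~$U_I$. The data $(\sigma_I-\sigma_{I'},\nabla\sigma_I)$ form a $1$-cocycle of $K((\cM\otimes V^*)^\an)$, and changing the splittings adds an arbitrary coboundary. By~\eqref{qis} we may assume that the cocycle is algebraic. It then glues the sheaves $(\cM\oplus\cO_U\otimes V)|_{U_I}$ into an algebraic sheaf with a $\cc$-action. This action is locally finite, since local finiteness is preserved by extensions. So $F$ is algebraic. Finally, let $F$ be an extension of $\cM'_\cZ$ by $\cM_\cZ$. Its pullback along a surjection $E_V\to\cM'_\cZ$ is algebraic, and $F$ is the quotient of this pullback by the algebraic sheaf $\Ker(E_V\to\cM'_\cZ)$.
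\end{proof}

\begin{proposition}\label{properties}
Let $F$ be an algebraic sheaf.
\begin{itemize}
\item[(a)] $F$ has a finite locally free resolution, and $\ch_p(F)=0$ for $p>0$.
\item[(b)] All stalks of $F$ have projective dimension at most~$n$. Consequently, $\Ext^p(\cT,F)=0$ for $\cT\in\Coh_0(\cZ)$ and $p<\ell$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Resolve the polynomial module defining $F$ by modules $\C[z]\otimes V$ and truncate at the $m$th syzygy, which is projective. This gives a finite resolution of $F$ by bundles whose pullbacks to $U$ extend to bundles on~$\C^m$. They are topologically trivial because $q$ is a homotopy equivalence.

(b) Let $F=\cM_\cZ$. For $k>n$, the support of $\sExt^k(\cM,\cO_U)$ has dimension less than $m-n=2\ell$. It is algebraic and $C$-invariant, so it is a union of $G$-orbits, and must be empty. Thus all stalks of $F$ have depth at least $N-n=\ell$.
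\end{proof}

\subsection{Equivariant sheaves}

\begin{proposition}\label{equivariant}
\emph{(a)} Let $E$ be a reflexive sheaf on $\cZ$, and let $U^\circ$ be the locus where $q^*E$ is locally free. Suppose that $U^\circ$ is $G$-invariant and that the action of $C$ on the bundle $q^*E|_{U^\circ}$ extends to a holomorphic action of~$G$. Then $E$ is algebraic.

\emph{(b)} The ideal sheaf of a $(G\cap T)$-invariant analytic subset of $\cZ$ is algebraic.
\end{proposition}

\begin{proof}
We approximate the fan by a rational one inside~$G$. Choose a rational subspace $\rr'\subset\mathfrak g$ of dimension $2\ell$ close to $\rr$, and a map $A'$ close to $A$ with kernel~$\rr'$. Consider the self-map of $\R^n$ that is linear on each cone and sends $a_i$ to $A'e_i$ for each vertex~$i$. It differs from the identity by a map with small Lipschitz constant, so it is a homeomorphism. Thus $\sK$ and $A'$ define a complete simplicial fan, which is rational.

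The subtorus $G'=\exp\rr'_\C\subset G$ therefore has a geometric quotient $p\colon U\to X$, where $X$ is a complete toric variety. For maximal $I$ put
\[
  \Pi_I=\{z\colon z_j=1\text{ for }j\notin I\}\cong\C^n.
\]
The action map $G'\times\Pi_I\to U_I$ is a finite covering with group $\Gamma_I=G'\cap\Pi_I$. The sets $X_I=\Pi_I/\Gamma_I$ are the affine charts of~$X$, and $p^{-1}(X_I)=U_I$. We shall use GAGA for the complete variety~$X$ \cite[Expos\'e~XII]{SGA}.

For (b), the preimage of the subset in $U$ is analytic and $(G\cap T)$-invariant, hence $G$-invariant. It is then the preimage of an analytic subset of~$X$. So it is algebraic, and its ideal is a $\cc$-sheaf.

For (a), let $\cF$ be any reflexive analytic sheaf on $U$ that is a $G$-equivariant bundle over~$U^\circ$. We show that $\cF$ is generated by finitely many global $G$-eigensections.

Let $\cF_I$ be the double dual of $\cF|_{\Pi_I}$. The pullbacks of $\cF$ and $\cF_I$ to $G'\times\Pi_I$ are reflexive, and the action identifies them outside a set of codimension at least~2. So they are isomorphic. For a character $\theta$ of $G'$, let $\cF_\theta\subset p_*\cF$ be the subsheaf of $\theta$-eigensections. Over $X_I$ it is an isotypic summand, for $\Gamma_I$, of the direct image of $\cF_I$ under the finite map $\Pi_I\to X_I$. Hence it is coherent. The sheaf $\cF_I$ is generated by global $\Gamma_I$-eigensections, and every character of $\Gamma_I$ extends to~$G'$. Thus the sheaves $\cF_\theta$ together generate~$\cF$.

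By GAGA, $\cF_\theta$ is algebraic, so over $X_I$ it is generated by algebraic sections. Such a section extends to $X$ after multiplication by a power of the ideal of $X\setminus X_I$. Viewed as a section of $\cF$, it therefore extends to $U$ after multiplication by a power of $\prod_{j\notin I}z_j$, and it remains a $G'$-eigensection. So the spaces $H^0(X,\cF_\theta)$ generate~$\cF$. Each is a finite-dimensional holomorphic representation of $G$, and is spanned by eigenvectors. Finitely many of them suffice because $X$ is compact.

We obtain an equivariant surjection onto $q^*E$ from a finite sum of trivial line bundles with characters of~$G$. The same argument applies to its kernel. Hence $E$ is the cokernel of a morphism between sums of bundles $L_\chi$, and is algebraic by Proposition~\ref{comparison}.
\end{proof}

\section{Curvature along a torus action}\label{curvsec}

In this section $M$ is any compact connected complex manifold of dimension $N\ge2$ with an effective holomorphic action of a compact torus~$T$. We fix an invariant \emph{Gauduchon metric} $\omega$, so that $\partial\db\omega^{N-1}=0$. We also fix a vector field $u$ such that both $u$ and $Ju$ lie in the Lie algebra of~$T$. Let $T_u\subset T$ be the closure of the group generated by their flows, and put
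\begin{equation}\label{Omega}
  \Omega=\iota_{Ju}\iota_u\,\omega^{N-1}.
\end{equation}

The operator $\iota_{Ju}\iota_u$ has bidegree $(-1,-1)$ and commutes with $d$ on invariant forms. Hence $\partial\db\Omega=0$. Where $u\ne0$ we have $\Omega=(N-1)|u|^2\omega_\perp^{N-2}$, with $\omega_\perp$ the part of $\omega$ orthogonal to $u$ and~$Ju$. So for a subvariety $W$ of codimension~2,
\begin{equation}\label{cycle}
  \int_W\Omega\ge0,\quad\text{and equality implies that $W$ is $T_u$-invariant.}
\end{equation}
Indeed, equality means that $u$ is tangent to $W$ at all its smooth points. Finally, the Leibniz rule for contractions gives
\begin{equation}\label{adjoint}
  \gamma\wedge\Omega=(\iota_{Ju}\iota_u\gamma)\wedge\omega^{N-1}
  \quad\text{for every $4$-form }\gamma.
\end{equation}

\subsection{A Chern--Weil identity}
Let $E$ be a reflexive sheaf of rank $r$ on $M$ which is slope stable with respect to~$\omega$. We only need the case when $E$ has no subsheaves of intermediate rank, and then stability is automatic. Let $S$ be the singular set of $E$, and let $M^\circ=M\setminus S$. The following result extends theorems of Li--Yau~\cite{LY} and Bando--Siu~\cite{BS}.

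\begin{theorem}[{Pan \cite[Theorem~C and the preceding setup]{Pan}}]\label{pan}
There are a smooth modification $\pi\colon\widetilde M\to M$, biholomorphic over $M^\circ$, with $\widetilde E=\pi^*E/\mathrm{torsion}$ locally free, smooth Hermitian metrics $h_0$ and $h=h_0e^s$ on $E|_{M^\circ}$, and a constant $B>0$, such that
\begin{itemize}
\item[(a)] $h_0$ extends to a smooth metric on $\widetilde E$, and its curvature satisfies $i\Theta_0\ge-B\,\omega\otimes\mathrm{Id}$ in the sense of Griffiths;
\item[(b)] $R=\frac i{2\pi}\Theta_h$ satisfies $R\wedge\omega^{N-1}=\mu\,\omega^N\otimes\mathrm{Id}$ with a constant~$\mu$;
\item[(c)] $|s|\le-B\varphi$ for a quasi-plurisubharmonic function $\varphi\le-1$ on~$M$.
\end{itemize}
\end{theorem}

The theorem gives no $L^2$ bound for~$R$. The next identity provides one for the components we need.

\begin{theorem}\label{identity}
If $c_1(E)=0$ in $H^2(M;\R)$, then
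\[
  -\int_{\widetilde M}\ch_2(\widetilde E,h_0)\wedge\pi^*\Omega
  =\int_{M^\circ}\tr(\iota_uR\wedge\iota_{Ju}R)\wedge\omega^{N-1}.
\]
The integrand on the right is non-negative and vanishes only where $\iota_uR=0$.
\end{theorem}

\begin{proof}
The form $R$ has type $(1,1)$ and takes values in Hermitian endomorphisms. So the value of $\tr(\iota_uR\wedge\iota_{Ju}R)$ on $(w,Jw)$ is $|R(u,w)|^2+|R(u,Jw)|^2$. This proves the last assertion. From $\ch_2(E,h)=\frac12\tr R^2$, \eqref{adjoint} and~(b) we get
\begin{equation}\label{pointwise}
  -\ch_2(E,h)\wedge\Omega
  =\tr(\iota_uR\wedge\iota_{Ju}R)\wedge\omega^{N-1}-\mu\,(\tr R)(u,Ju)\,\omega^N.
\end{equation}
We shall integrate this against cut-off functions, using $\operatorname{codim}S\ge3$ to control the errors.

\smallskip
\emph{Estimates near $S$.}
Let $S_\varepsilon$ be the $\varepsilon$-neighbourhood of~$S$. It is covered by $O(\varepsilon^{6-2N})$ balls of radius $2\varepsilon$, so its volume is $O(\varepsilon^6)$. Put $\beta=\tr i\Theta_0+(rB+1)\omega$. By~(a), $|\Theta_0|\,\omega^N$ is bounded by a constant multiple of $\beta\wedge\omega^{N-1}$.

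In a local frame of the line bundle $\det E$, write $\det h_0=e^{-\psi}$. Then $\tr i\Theta_0=i\partial\db\psi$ on~$M^\circ$. By~(a), and since plurisubharmonic functions extend across sets of codimension~2, the function $\psi$ is quasi-plurisubharmonic across~$S$. A closed positive $(1,1)$-current has mass $O(\varepsilon^{2N-2})$ on balls of radius~$\varepsilon$, locally uniformly \cite[Chapter~III]{Dem}. Therefore $\int_{S_\varepsilon}|\Theta_0|=O(\varepsilon^4)$.

Quasi-plurisubharmonic functions lie in $L^p$ for all $p<\infty$, and $\beta\wedge\omega^{N-1}$ is smooth on~$\widetilde M$. So (c) shows that $|s|^p$ and $|s|^p|\Theta_0|$ are integrable for all~$p$. H\"older's inequality now gives
\begin{equation}\label{tube}
  \int_{S_\varepsilon}(1+|s|^2)=O(\varepsilon^5),\qquad
  \int_{S_\varepsilon}|s|\,|\Theta_0|=O(\varepsilon^3).
\end{equation}
By smoothing functions of the distance to $S$, choose $0\le\chi_\varepsilon\le1$ equal to $0$ on $S_\varepsilon$ and to $1$ outside $S_{2\varepsilon}$, with $C^2$ norm $O(\varepsilon^{-2})$.

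\smallskip
\emph{The trace term.}
Locally $\det h=e^{-f}$, where $f=\psi-\tr s$ lies in~$L^2$. By~(b), $f$ satisfies a linear elliptic equation on $M^\circ$ whose coefficients and right-hand side are smooth on~$M$. Since $\varepsilon^{-2}\int_{S_{2\varepsilon}}|f|=O(\varepsilon)$, multiplying test functions by $\chi_\varepsilon$ shows that the equation holds across $S$ in the sense of distributions. Hence $f$ is smooth, and $\tr R$ is a smooth form representing $c_1(E)=0$. Its $T$-average is $d\alpha$ with $\alpha$ invariant, and $d\alpha(u,Ju)=0$. Thus the last term of~\eqref{pointwise} has integral zero.

\smallskip
\emph{Comparison of the two metrics.}
We use the Bott--Chern transgression, as in~\cite{Don}. Let $h_t=h_0e^{ts}$, with Chern connection $\partial_t+\db$ and curvature~$\Theta_t$. Then $\frac d{dt}\Theta_t=\db\partial_ts$. Since $s$ is self-adjoint for $h_t$, the $(1,1)$-form $P_t=i\tr(\partial_ts\wedge\db s)$ is semipositive, and
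\begin{equation}\label{derivative}
  \frac d{dt}\tr(s\,i\Theta_t)=P_t-\frac i2\partial\db|s|^2.
\end{equation}
The Bianchi identity gives $\frac d{dt}\tr(i\Theta_t)^2=-2i\partial\db\tr(s\,i\Theta_t)$. Integrating and using~\eqref{derivative}, we find
\begin{equation}\label{transgression}
  \ch_2(E,h)-\ch_2(E,h_0)=-\frac i{4\pi^2}\partial\db\rho,\qquad
  \rho=\tr(s\,i\Theta_0)+\int_0^1(1-t)P_t\,dt.
\end{equation}
Also by~\eqref{derivative},
\[
  \int_0^1P_t\,dt=2\pi\tr(sR)-\tr(s\,i\Theta_0)+\frac i2\partial\db|s|^2.
\]
Wedge this with $\chi_{\varepsilon/2}(1-\chi_{2\varepsilon})\,\omega^{N-1}$ and integrate, using integration by parts in the last term. By~(b) and~\eqref{tube}, the result is $O(\varepsilon^3)$. A semipositive form is bounded by its trace, so the $L^1$ norm of $\rho$ on $S_{2\varepsilon}\setminus S_\varepsilon$ is $O(\varepsilon^3)$.

As $\partial\db\Omega=0$, the form $\partial\db(\chi_\varepsilon\Omega)$ vanishes outside this shell, and it is $O(\varepsilon^{-2})$. Hence~\eqref{transgression} gives
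\[
  \int_M\chi_\varepsilon\bigl(\ch_2(E,h)-\ch_2(E,h_0)\bigr)\wedge\Omega=O(\varepsilon).
\]
Now integrate~\eqref{pointwise} against $\chi_\varepsilon$ and let $\varepsilon=2^{-k}\to0$. The theorem follows by dominated convergence on $\widetilde M$ for the left side and monotone convergence for the right side.
\end{proof}

\subsection{The case of equality}
The passage from a flow to its closure in the next statement follows an idea of~\cite{V3}.

\begin{proposition}\label{lift}
If $\iota_uR=0$, then $M^\circ$ is $T_u$-invariant, and the action of $T_u$ lifts to an action on $E|_{M^\circ}$ by holomorphic bundle automorphisms.
\end{proposition}

\begin{proof}
As $R$ has type $(1,1)$, also $\iota_{Ju}R=0$. Hence the covariant derivative along the holomorphic field $\xi=u^{1,0}$ preserves holomorphic sections. By reflexivity it extends to $E$ and to $\det E$ on all of~$M$. The image of $\Lambda^rE\to\det E$ is $\cI\cdot\det E$ for an ideal $\cI$ with zero set~$S$, and we get $\xi\cI\subset\cI$. So $S$ is invariant under the flows of $u$ and $Ju$, and therefore under~$T_u$.

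Give the unitary frame bundle of $(E,h)$ over $M^\circ$ the Riemannian metric determined by $\omega$, the connection, and a bi-invariant metric on~$U(r)$. The horizontal lifts of $u$ and $Ju$ are complete. They commute and preserve the connection, because $\iota_uR=\iota_{Ju}R=0$. Together with the scalars $U(1)$, they generate a connected abelian group of isometries with relatively compact orbits.

The isometry group of a connected Riemannian manifold is a Lie group acting properly. So the closure of our group is a compact torus $\widehat T$, which maps onto~$T_u$. Its elements are bundle automorphisms preserving the connection, hence are holomorphic. A stable sheaf has only scalar endomorphisms, so the kernel of $\widehat T\to T_u$ is~$U(1)$. A surjection of tori with connected kernel splits.
\end{proof}

\section{Vector bundles, reflexive sheaves and coherent sheaves}\label{mainsec}

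We return to a moment-angle manifold $\cZ$ of dimension $N\ge2$, and write $d^cf=-df\circ J$.

\subsection{The vector field of a Gauduchon metric}
Let $\mathcal P$ be the space of real invariant $1$-forms $\eta$ on $\cZ$ such that $d\eta$ has type $(1,1)$.

\begin{lemma}\label{oneforms}
For $\eta\in\mathcal P$ and $y\in\rr$, the function $\eta(y)$ is constant. The resulting map $\mathcal P\to\rr^*$ is onto. If $\eta$ is in its kernel, then $d\eta=dd^cf$ for a smooth function~$f$.
\end{lemma}

\begin{proof}
For $w\in\cc$ the form $d(\eta(w))=-\iota_wd\eta$ has type $(1,0)$. So $\eta(w)$ is holomorphic, hence constant. Taking real parts gives the first claim.

A smooth trivialisation of $q$ gives a $C$-equivariant map $U\to\cc$. Averaging its real part over $T$, we get a $T$-invariant map $\phi\colon U\to\rr$ with $\phi(e^yz)=\phi(z)+y$ for $y\in\rr$. For $\lambda\in\rr^*$, the form $d^c(\lambda\circ\phi)-d(\lambda\circ J\circ\phi)$ is $C$-invariant and vanishes on vectors tangent to the $C$-orbits. It descends to an element of $\mathcal P$ that maps to~$\lambda$.

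Suppose that $\eta$ vanishes on~$\rr$. Then $q^*\eta$ is $T$-invariant and basic for the action of $\exp\rr_\C$. Forms with these two properties descend to $\cZ$, and the properties are preserved by $J$ and by the conjugation $z\mapsto\bar z$. In the coordinates $z_k=e^{x_k+i\vartheta_k}$ on $(\C^\times)^m$, write
\[
  q^*\eta=\eta_++\eta_-,\qquad \eta_+=\sum f_k(x)\,dx_k,\quad \eta_-=\sum g_k(x)\,d\vartheta_k.
\]
These are the even and odd parts under conjugation, so both define smooth forms on~$\cZ$. The condition that $d\eta$ has type $(1,1)$ says that $\eta_+$ and $\eta_-\circ J=\sum g_k\,dx_k$ are closed. The latter form vanishes on the $T$-orbits, which carry $\pi_1(\cZ)$, so it equals $df$ for some~$f$. Then $\eta_-=d^cf$ and $d\eta=dd^cf$.
\end{proof}

\begin{lemma}\label{vector}
For each invariant Gauduchon metric $\omega$ there is a unique $v(\omega)\in\rr$ such that
\[
  \int_\cZ d\eta\wedge\omega^{N-1}=\eta(v(\omega))\quad\text{for all }\eta\in\mathcal P.
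\]
The vectors $v(\omega)$ form a non-empty open subset of~$\rr_0$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the space of real invariant $dd^c$-closed forms of type $(N-1,N-1)$. For $\Phi\in\mathcal G$, the functional $\eta\mapsto\int d\eta\wedge\Phi$ factors through $\rr^*$ by Lemma~\ref{oneforms}. This defines a linear map $v\colon\mathcal G\to\rr$.

We compute the annihilator of its image. By averaging and the duality between Bott--Chern and Aeppli cohomology, $d\eta$ is orthogonal to $\mathcal G$ exactly when $d\eta=dd^cf$ with $f$ invariant. In that case $\eta-d^cf$ is closed and agrees with $\eta$ on~$\rr$. So the annihilator consists of the restrictions to $\rr$ of closed invariant $1$-forms. The value of such a form on $e_j$ is proportional to its period over the $j$th circle. These restrictions are therefore the linear combinations of the ghost coordinates, and $v(\mathcal G)=\rr_0$.

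The strictly positive forms are an open subset of $\mathcal G$, which is non-empty by Gauduchon's theorem~\cite{Gau} and averaging. Each of them is $\omega^{N-1}$ for a unique, hence invariant, Hermitian metric~$\omega$. The lemma follows.
\end{proof}

\subsection{The criterion for algebraicity}
Coordinate submanifolds may have many ghost vertices. To include them, we work under two assumptions:
\begin{itemize}
\item[(A)] every holomorphic line bundle on $\cZ$ has $c_1=0$ in $H^2(\cZ;\R)$;
\item[(B)] either $n=0$, or every rational linear function on $\R^m$ that vanishes on $\rr_0+J\rr_0$ vanishes on~$\rr$.
\end{itemize}

\begin{construction}\label{delta}
For $u\in\rr$, we have $T_u=G\cap T$ unless some rational linear function vanishes on $u$ and $Ju$ but not on~$\rr$. If $n>0$, then by~(B) this excludes countably many proper subspaces of~$\rr_0$. By Lemma~\ref{vector} we can choose $\omega$ so that
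\[
  u=v(\omega)\quad\text{satisfies}\quad T_u=G\cap T.
\]
If $n=0$, then $v(\omega)=0$, and we take any $\omega$ and any $u\in\rr$ with $T_u=G\cap T$. Define $\Omega$ by~\eqref{Omega}.

Let $\mathcal H\subset H^4(\cZ;\R)$ be the space of classes of closed real $(2,2)$-forms $\gamma$, and put
\[
  \delta([\gamma])=-\int_\cZ\gamma\wedge\Omega.
\]
This is well defined. To see it, we may average and assume that $\gamma=d\beta$ with $\beta$ real and invariant. Then $\eta=\iota_{Ju}\iota_u\beta$ has $d\eta=\iota_{Ju}\iota_u\gamma$, so $\eta\in\mathcal P$. By~\eqref{adjoint} and Lemma~\ref{vector},
\[
  \int_\cZ\gamma\wedge\Omega=\eta(v(\omega))=\beta(u,Ju,v(\omega))=0.
\]
A closed $(2,2)$-current differs from a smooth form by a $\partial\db$-exact current, so $\delta$ can also be computed with currents.
\end{construction}

Let $E$ be reflexive with singular set $S$. Let $\pi$ be a smooth modification, biholomorphic outside $S$, such that $\widetilde E=\pi^*E/\mathrm{torsion}$ is locally free. The map $H^4(\cZ;\R)\to H^4(\cZ\setminus S;\R)$ is injective, so $\ch_2(E)=\pi_*\ch_2(\widetilde E)$. In particular $\ch_2(E)\in\mathcal H$. We write $\delta(E)=\delta(\ch_2(E))$.

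\begin{theorem}\label{criterion}
Assume \emph{(A)} and \emph{(B)}. Every reflexive sheaf $E$ on $\cZ$ satisfies $\delta(E)\ge0$, and equality holds if and only if $E$ is algebraic.
\end{theorem}

\begin{proof}
If $E$ is algebraic, then $\delta(E)=0$ by Proposition~\ref{properties}. We prove the rest by induction on the rank.

Suppose first that $E$ has no subsheaf of intermediate rank. Then $\delta(E)\ge0$ by Theorem~\ref{identity}. If $\delta(E)=0$, Proposition~\ref{lift} gives an action of $G\cap T$ on $E$ over its locally free locus. The preimage $U^\circ$ of this locus is $G$-invariant, since its complement is analytic and $(G\cap T)$-invariant. The group $G\cap T$ acts on $q^*E|_{U^\circ}$ and commutes with the tautological action of~$C$. This action complexifies to a holomorphic action of~$G$: the vector fields involved are linear on the fibres and cover complete fields on $U^\circ$, so they are complete.

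An element of $C\subset G$ now acts in two ways. The two actions differ by an automorphism of $E$, that is, by a scalar. These scalars form a character of~$C$. After tensoring $E$ by a suitable $L_\chi$ the two actions agree, and $E$ is algebraic by Proposition~\ref{equivariant}(a).

In the remaining case there is an exact sequence $0\to E_1\to E\to Q\to0$, with $E_1$ reflexive and $Q$ torsion-free, both of smaller rank. Put $\cT=Q^{**}/Q$ and write $\ch_2(\cT)=\sum m_j[W_j]$. Then
\[
  \delta(E)=\delta(E_1)+\delta(Q^{**})+\sum m_j\int_{W_j}\Omega.
\]
All terms are non-negative, by induction and~\eqref{cycle}. Suppose that $\delta(E)=0$. Then $E_1$ and $Q^{**}$ are algebraic. By~\eqref{cycle} and Proposition~\ref{equivariant}(b), so is the ideal sheaf $\cI$ of $\bigcup W_j$. We do not yet know that $Q$ is algebraic, so we replace it by a sheaf that is.

Dualising a presentation of $E_1^*$ gives an exact sequence $0\to E_1\to P\to P'$ with algebraic vector bundles $P$ and~$P'$. Let $0\to P\to F\to Q\to0$ be the pushout of~$E$. Then $F/E=P/E_1\subset P'$. The kernel of the induced map $F^{**}\to P'$ is reflexive and agrees with $E$ outside codimension~2, so it equals~$E$. It is thus enough to show that $F^{**}$ is algebraic.

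For large $k$, the support of $\cI^k\cT$ has codimension at least~3. The sheaf $Q'=\cI^kQ^{**}$ is algebraic. Put $Q''=Q\cap Q'$, so that $Q'/Q''=\cI^k\cT$. As $P$ is locally free, $\sExt^p(\cI^k\cT,P)=0$ for $p\le2$. Hence $\Ext^2(Q'/Q'',P)=0$, and the map
\[
  \Ext^1(Q',P)\to\Ext^1(Q'',P)
\]
is onto. So there is an extension $F'$ of $Q'$ by $P$ with the same restriction to $Q''$ as~$F$. By Proposition~\ref{comparison}, $F'$ is algebraic. The sheaves $F$ and $F'$ agree outside codimension~2, and therefore $F^{**}\cong(F')^{**}$ is algebraic.
\end{proof}

\begin{theorem}\label{main}
Let $\cZ$ be a complex moment-angle manifold with at most one ghost vertex. A reflexive sheaf $E$ on $\cZ$ is algebraic if and only if $c_2(E)=0$ in $H^4(\cZ;\Q)$.
\end{theorem}

\begin{proof}
We have $H^2(\cZ;\R)=0$, which gives (A) and $c_2=-\ch_2$. The subspace $\rr_0+J\rr_0\subset\rr$ is complex and has real codimension at most one. So it equals $\rr$, which gives~(B). Apply Theorem~\ref{criterion} and Proposition~\ref{properties}(a).
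\end{proof}

In particular, if $b_2(\cZ)=b_4(\cZ)=0$, then all reflexive sheaves are algebraic for every~$\cc$. When there are no ghost vertices, the formula for $H^*(\cZ)$ in \cite[\S4.5]{BP} shows that $b_4=0$ exactly when no two missing edges of $\sK$ share a vertex. In general the condition on $c_2$ is needed.

\begin{example}\label{hexagon}
Take the complete fan in $\R^2$ with six rays spanned by $a_1=(1,0)$, $a_2=(1,1)$, $a_3=(0,1)$ and $a_{k+3}=-a_k$. Then $\ell=2$, and $\cZ$ is a $2$-connected fourfold. Choose $\cc$ containing
\[
  \zeta=(e_1+e_4)+2\pi i(e_2+e_5).
\]
Let $\Pi\cong\C^2\setminus\{0\}$ be the subset of $U$ where $z_2=z_3=z_5=z_6=1$. The elements of $C$ that send a point of $\Pi$ into $\Pi$ are the powers of $\exp\zeta=(e,1,1,e,1,1)$. Also, $\cc\cap\langle e_1,e_4\rangle_\C=0$. So $W=q(\Pi)$ is an embedded Hopf surface, and its normal bundle is trivial.

Choose $\chi\in\cc^*$ with $\chi(\zeta)=0$ which is not the restriction of an integral function. Then $L_\chi|_W$ is trivial, and $H^2(\cZ,L_\chi^{-1})=0$ by Proposition~\ref{comparison}. The Serre construction gives a vector bundle $E$ of rank two with
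\[
  0\to\cO_\cZ\to E\to\cI_W\otimes L_\chi\to0.
\]
If $E$ were algebraic, then so would be $\cI_W$, and $q^{-1}(W)$ would be $G$-invariant. This would give $\rr_\C\subset\cc+\langle e_1,e_4\rangle_\C$, hence equality, which is false since $a_1\ne0$. So $E$ is not algebraic, and $c_2(E)\ne0$.
\end{example}

\subsection{Generic complex structures}
Assume that $n>0$, and fix a minimal torus $Y\subset\cZ$. We express $\delta$ through a tensor which does not depend on~$\cc$.

\begin{construction}
The groups $H^*(\cZ,Y;\R)$ are computed by invariant forms whose pullback to $Y$ is zero. The contractions $\iota_y$ act on them. By~\eqref{h2}, a class in $H^2(\cZ,Y;\R)$ is represented by $d\eta$ for some invariant $1$-form $\eta$ on~$\cZ$. For $v\in\rr_0$ let $\langle[d\eta],v\rangle$ be the constant value of $\eta(v)$ on~$Y$. This is well defined, because closed invariant $1$-forms vanish on~$\rr_0$. For $c\in H^4(\cZ,Y;\R)$ put
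\[
  b_c(y,y';v)=\langle\iota_{y'}\iota_yc,v\rangle,\qquad y,y'\in\rr,\quad v\in\rr_0,
\]
and extend it $\C$-multilinearly. The same recipe applies to the pair $(U,q^{-1}Y)$, and the results agree under the isomorphism~$q^*$. In this sense $b_c$ is independent of~$\cc$.
\end{construction}

\begin{lemma}\label{tensor}
Let $c\in H^4(\cZ,Y;\R)$, and let $\bar c$ be its image in $H^4(\cZ;\R)$.
\begin{itemize}
\item[(a)] If $c$ is represented by a relative form of type $(2,2)+(3,1)+(4,0)$, then $b_c(w,w';v)=0$ for all $w,w'\in\cc$ and $v\in\rr_0$.
\item[(b)] If $\bar c\in\mathcal H$, then $b_c(v,w;v)=0$ for all $v\in\cc\cap(\rr_0)_\C$ and $w\in\cc$.
\item[(c)] If $\bar c\in\mathcal H$, then $\delta(\bar c)=-b_c(u,Ju;u)$ in the setting of Construction~\ref{delta}.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may take the representative $\gamma$ invariant. Since $w$ and $w'$ have type $(0,1)$, the form $\iota_{w'}\iota_w\gamma$ is closed, invariant and of type $(2,0)$. Its pullback to $U$ is thus a constant linear combination of the forms $d\log z_j\wedge d\log z_k$. It has no poles, so only ghost indices occur. Its restriction to $q^{-1}(Y)$ is zero, so all coefficients vanish.

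(b), (c) The number $b_c(v,y;v)$ depends only on~$\bar c$. Indeed, if $c=[d\beta]$ with $\beta$ an invariant form on $\cZ$, then it equals $\beta(v,y,v)=0$. Choose an invariant closed real $(2,2)$-form $\gamma$ in the class~$\bar c$. Its pullback to the torus $Y$ is invariant and exact, hence zero. So we may replace $c$ by~$[\gamma]$. Now (b) follows from~(a). For (c), write $\iota_{Ju}\iota_u\gamma=d\eta$ with $\eta\in\mathcal P$. Then $\int\gamma\wedge\Omega=\eta(u)=b_c(u,Ju;u)$ by~\eqref{adjoint} and Lemma~\ref{vector}.
\end{proof}

\begin{theorem}\label{generic}
Fix any complete simplicial fan data with at most one ghost vertex and with $n+\ell\ge3$. Then, for almost all~$\cc$, every reflexive sheaf on $\cZ$ is algebraic.
\end{theorem}

\begin{proof}
If $\ell=1$, then $\sK$ is the boundary of a simplex with a ghost vertex, or the join of the boundaries of two simplices. So $\cZ$ is a product of two odd-dimensional spheres. Its real dimension is at least~6, hence $b_4=0$, and Theorem~\ref{main} applies.

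Let $\ell\ge2$. The group $H_4(Y)$ is spanned by orbits of four-dimensional coordinate subtori. Each of these contains a non-ghost circle, which has fixed points in~$\cZ$. Moving the orbit to such a point shows that it is homologous to zero. Thus every class in $H^4(\cZ;\Q)$ has the form $\bar c$ with $c\in H^4(\cZ,Y;\Q)$.

Consider the countably many rational $c$ for which the polynomial $b_c(v,y;v)$ is not identically zero on $\rr_0\times\rr$. The admissible subspaces $\cc$ are transverse to $(\rr_0)_\C$. Among the transverse subspaces in $\Gr(\ell,\rr_\C)$, the conclusion of Lemma~\ref{tensor}(b) defines a closed algebraic subset. This subset is proper: since $\ell\ge2$, a general pair $(v,y)\in(\rr_0)_\C\times\rr_\C$ lies in some transverse subspace. Take $\cc$ outside all these subsets.

Let $E$ be reflexive, and write $\ch_2(E)=\bar c$ with $c$ rational. By Lemma~\ref{tensor}(b) and the choice of $\cc$, the polynomial $b_c(v,y;v)$ is zero. So $\delta(E)=0$ by Lemma~\ref{tensor}(c), and $E$ is algebraic by Theorem~\ref{criterion}.
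\end{proof}

In the next two corollaries, $\cZ$ is any moment-angle manifold on which all vector bundles are algebraic. This covers the manifolds of Theorem~\ref{generic} and all those with $b_2=b_4=0$.

Let $\mathcal V$ be the following category. An object is a finite-dimensional nilpotent representation $V$ of $\cc$, together with a finite decreasing $\Z$-filtration by subrepresentations for each vertex of~$\sK$. For each $I\in\sK$, the filtrations indexed by $I$ are required to be split by a common basis of the vector space~$V$. Morphisms are the $\cc$-linear maps that respect the filtrations.

\begin{corollary}\label{klyachko}
Assume that no nonzero rational linear function vanishes on~$\rr$. Then the category of holomorphic vector bundles on $\cZ$ is equivalent to the direct sum of copies of $\mathcal V$ indexed by $\cc^*/\Z^m$.
\end{corollary}

\begin{proof}
The assumption says that $\Z^m$ embeds in~$\cc^*$. Grouping the generalised weights by cosets decomposes each $\cc$-sheaf into a finite direct sum, and there are no morphisms between different cosets. After a twist by a fixed representative of its coset, a summand is $\Z^m$-graded. It is then the same as a $(\C^\times)^m$-equivariant sheaf on the smooth toric variety $U$ with a nilpotent action of $\cc$ by equivariant endomorphisms. By Klyachko's theorem~\cite{Kly}, equivariant bundles on $U$ are equivalent to vector spaces with one filtration for each ray, simultaneously split on each cone.
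\end{proof}

At the other extreme, suppose that $\rr$ is rational. A simple sheaf involves only one coset and has no nonzero nilpotent endomorphisms. So the same decomposition shows that a simple bundle on $\cZ$ is, up to a twist by some $L_\chi$, pulled back from the toric orbifold $[U/G]$. For elliptic fibrations over smooth projective toric varieties and stable bundles, this is the theorem of~\cite{V2}.

\begin{corollary}\label{resolution}
A coherent sheaf on $\cZ$ has a locally free resolution if and only if it is algebraic. In particular, the structure sheaf of a point has none.
\end{corollary}

\begin{proof}
A cokernel of a morphism of algebraic bundles is algebraic by Proposition~\ref{comparison}. The other assertions follow from Proposition~\ref{properties}.
\end{proof}

\subsection{General coherent sheaves}
From now on $\ell\ge3$, and the number of ghost vertices is arbitrary. We must treat all coordinate submanifolds. On them $\cc\cap(\rr_0)_\C$ can be zero, so Lemma~\ref{tensor}(b) is not enough, and we shall use a secondary characteristic class. We impose three conditions.
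\begin{itemize}
\item[(g1)] No nonzero rational linear function vanishes on~$\rr$. For each non-maximal $I\in\sK$, the vectors $a_j$, $j\notin I$, are linearly independent over $\Q$ in $\R^n/\langle a_i\colon i\in I\rangle$.
\item[(g2)] The minimal tori have no nonzero rational $(p,p)$-classes for $0<p<\ell$.
\item[(g3)] For each non-maximal $I$, the manifold $\cZ_I$ satisfies~(B). Moreover, for each minimal torus $Y\subset\cZ_I$ and each $c\in H^4(\cZ_I,Y;\Q)$, the tensor $b_c$ is zero if it vanishes whenever its first two arguments lie in~$\cc$.
\end{itemize}

Condition (g1) holds for almost all~$A$. For fixed $A$, condition (g2) holds for almost all $\cc$, by the classical fact that a generic torus has no such Hodge classes. So does~(g3). Indeed, for a nonzero $v\in\rr$ and a nonzero linear function $k$ on $\rr$, the equation $k(Jv)=0$ defines a set of complex structures of measure zero. Also, the isotropic subspaces of a nonzero skew form make up a proper subvariety of $\Gr(\ell,\rr_\C)$. The three conditions are inherited by coordinate submanifolds, and we assume them in the next two lemmas.

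\begin{lemma}\label{strata}
Every reflexive sheaf on every coordinate submanifold is algebraic.
\end{lemma}

\begin{proof}
Assumption (A) holds on each $\cZ_I$ by~(g2) and~\eqref{h2}. On a minimal torus $Y$, condition (g2) also gives $\ch_2=0$. So reflexive sheaves on $Y$ are algebraic by Theorem~\ref{criterion}; compare~\cite{Voi,V1}. Algebraic sheaves on $Y$ are locally free by Proposition~\ref{properties}(b). Hence the $L_\chi$ are simple objects of the category of algebraic sheaves, and every object is a successive extension of them. By~(g2), proper analytic subsets of $Y$ are finite. Thus the Grothendieck group of $\Coh(Y)$ is generated by the $L_\chi$ and the structure sheaves of points.

Grivaux~\cite[Theorem~1.1]{Gri} constructed an additive Chern character for coherent sheaves on compact complex manifolds with values in rational Deligne cohomology. It extends the usual one for bundles, commutes with derived pullback, and satisfies the Riemann--Roch formula for closed immersions. He also showed that it lifts the topological Chern character. We use its component
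\[
  \ch_2^D\in H_D^4=\mathbb H^4(\Q\to\cO\to\Omega^1),
\]
omitting the Tate twist.

We claim that $\ch_2^D$ vanishes on $\Coh(Y)$. For points this follows from Riemann--Roch, as $\ell>2$. The line bundle $L_\chi$ is topologically trivial, so the involution $-1$ of $Y$ sends it to its inverse and fixes $c_1^D(L_\chi)^2$. But this class lies in the kernel of $H^4_D(Y)\to H^4(Y;\Q)$. That kernel is a quotient of $H^3(Y;\C)$, and the involution acts on it by~$-1$. The claim follows.

Now let $E$ be reflexive on $M=\cZ_I$ with $I$ non-maximal, and let $Y\subset M$ be a minimal torus. Let $\Omega^p_{M,Y}$ be the kernel of $\Omega^p_M\to\Omega^p_Y$, and define $\Q_{M,Y}$ in the same way. The class $\ch_2^D(E)$ restricts to zero on $Y$, so it lifts to
\[
  \mathbb H^4(\Q_{M,Y}\to\Omega^0_{M,Y}\to\Omega^1_{M,Y}).
\]
The image $c\in H^4(M,Y;\Q)$ of a lift satisfies $\bar c=\ch_2(E)$ and maps to zero in $\mathbb H^4(\Omega^{\le1}_{M,Y})$. Since $\Omega^\bullet_{M,Y}$ computes $H^*(M,Y;\C)$, the class $c$ comes from $\mathbb H^4(\Omega^{\ge2}_{M,Y})$. By the Dolbeault resolution, it is represented by a relative form of type $(2,2)+(3,1)+(4,0)$. Lemma~\ref{tensor}(a) and~(g3) give $b_c=0$. Hence $\delta(E)=0$ by Lemma~\ref{tensor}(c), and $E$ is algebraic by Theorem~\ref{criterion}.
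\end{proof}

We also need to know the possible supports of sheaves. For generic data with a weakly normal fan they are described in~\cite{PUV}. We include an argument that covers all fans.

\begin{lemma}\label{supports}
Every irreducible analytic subset $W\subset\cZ$ of positive dimension is a coordinate submanifold.
\end{lemma}

\begin{proof}
We use induction on $n$; the case $n=0$ follows from~(g2). Let $n>0$, and let $D$ be the union of the coordinate divisors. Suppose that $W\ne\cZ$ and $W\not\subset D$. We derive a contradiction.

First suppose that $W$ contains a minimal torus $Y=\cZ_I$, with ideal sheaf~$\mathfrak m$. The open set $U_I/C$ is a sum of line bundles over $Y$, with fibre coordinates $z_i$, $i\in I$. As an $\cO_Y$-module, $\cO/\mathfrak m^k$ is the sum of the line bundles spanned by the monomials $z^\alpha$ with $|\alpha|<k$. These are of the form $L_\chi$, and they are pairwise non-isomorphic by~(g1) and Proposition~\ref{comparison}. The saturation of the image of $\cI_W$ in $\cO/\mathfrak m^k$ is reflexive on $Y$, hence algebraic. It is therefore the sum of some of these simple summands.

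The image equals its saturation outside a finite set. Choose $y\in Y$ outside these sets for all~$k$. If $z^\alpha$ occurs in the expansion of a nonzero germ in $\cI_{W,y}$, then $z^\alpha\in\cI_{W,y}+\mathfrak m^k$ for all~$k$. By Krull's theorem $z^\alpha\in\cI_{W,y}$, so $W\subset D$, contrary to our assumption.

Every coordinate submanifold contains a minimal torus, so by induction $W\cap D$ is finite. For $\lambda\in(\R^n)^*$, the logarithmic form $\sum_j\lambda(a_j)\,dz_j/z_j$ descends to~$\cZ$. If $W\cap D\ne\varnothing$, then $W$ is a curve. The residue theorem on its normalisation gives $\sum k_ja_j=0$, where $k_j$ is the intersection number of $W$ with $\{z_j=0\}$. This contradicts~(g1).

If $W\cap D=\varnothing$, the pluriharmonic functions $\sum\lambda(a_j)\log|z_j|$ are constant on~$W$. So the above forms vanish on $W$, and $W$ maps holomorphically into a leaf of the canonical foliation in $\cZ\setminus D$. By~(g1) we have $\rr\cap\Z^m=0$, so this leaf is $\rr_\C/\cc\cong\C^\ell$. This is impossible because $W$ is compact.
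\end{proof}

\begin{theorem}\label{final}
Let $\ell\ge3$. For almost all data $(A,\cc)$ with a given simplicial complex, every coherent sheaf on $\cZ$ admits a morphism to an algebraic sheaf whose kernel and cokernel have finite support. Descent induces an equivalence
\[
  \Coh_\cc(U)\simeq\Coh(\cZ)/\Coh_0(\cZ).
\]
\end{theorem}

\begin{proof}
Assume (g1)--(g3). By Proposition~\ref{properties}(b),
\begin{equation}\label{depth}
  \Ext^p(\cT,P)=0\quad\text{for }\cT\in\Coh_0(\cZ),\ P\text{ algebraic},\ p\le2.
\end{equation}
The cases $p=0,1$ show that morphisms from any coherent sheaf to an algebraic one are the same in $\Coh(\cZ)$ and in the quotient category. Hence the exact functor $\Coh_\cc(U)\to\Coh(\cZ)/\Coh_0(\cZ)$ is fully faithful. Also, a sheaf lies in its essential image exactly when it admits a morphism as in the statement. Call such sheaves \emph{good}. Kernels and cokernels of morphisms between good sheaves are good.

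Good sheaves are closed under extensions. Let $0\to F_1\to F\to F_2\to0$ be exact, and let $F_i\to P_i$ be morphisms to algebraic sheaves with kernels and cokernels in $\Coh_0(\cZ)$. The cases $p=1,2$ of~\eqref{depth} show that $\Ext^1(P_2,P_1)\to\Ext^1(F_2,P_1)$ is onto. So the pushout of $F$ along $F_1\to P_1$ is the pullback of an extension $P$ of $P_2$ by~$P_1$. The sheaf $P$ is algebraic by Proposition~\ref{comparison}, and the kernel and cokernel of $F\to P$ have finite support.

We now show that every $F$ is good, by induction on the dimension $k$ of its support. The case $k=0$ is clear. A product of powers of the ideals of the components of the support annihilates~$F$. By Lemma~\ref{supports}, $F$ therefore has a finite filtration whose quotients are sheaves on points or on coordinate submanifolds of dimension at most~$k$. So we may assume that $F$ is a coherent sheaf on such a submanifold~$\cZ_I$. Its double dual $F^{**}$, taken on $\cZ_I$, is algebraic by Lemma~\ref{strata}, and remains algebraic as a sheaf on~$\cZ$. The kernel and cokernel of $F\to F^{**}$ have supports of dimension less than $k$, so they are good. Hence $F$ is good.
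\end{proof}

\begin{remark}
The equivalence fails for $\ell\le2$. If $\ell=1$, a minimal torus $Y$ is an elliptic curve, and its meromorphic functions give extra endomorphisms of $\cO_Y$ in the quotient category. If $\ell=2$, the Serre construction gives vector bundles on $Y$ with $c_2>0$. Such a bundle has depth~2, so if it were isomorphic to an algebraic sheaf in the quotient category, it would itself be algebraic. This contradicts Proposition~\ref{properties}(a) for~$Y$.
\end{remark}

\end{document}
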